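\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\fp{\mathrm{fix}}\def\End{\mathrm{End}}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}
\def\SU{\mathrm{SU}}\def\Sp{\mathrm{Sp}}\def\Or{\mathrm O}
\def\bG{\bar G}\def\bM{\bar M}
\newcommand{\ca}{\mathcal}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Neumann's conjecture on fixed points]{Neumann's conjecture on fixed
points: a short proof outside a finite set of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni, Guralnick and Liebeck proved that a non-regular primitive group of
degree $n$ has an element whose number of fixed points lies between $1$ and
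$n^{1/3}$. We give a much shorter proof, with no computer calculation, that
covers everything except the almost simple and product actions built from
finitely many simple groups. We have no new proof for those groups, so we do not
recover the full theorem.
\end{abstract}
\maketitle

\section{Introduction}

Write $\fp(g)$ for the number of fixed points of a permutation $g$. Jordan
showed that a finite transitive group of degree $n\ge2$ always has an element
with $\fp(g)=0$. Neumann \cite{Neu} asked about the least positive value of
$\fp(g)$, and conjectured that it is at most $n^{1/2}$ if the group is primitive
and not regular. For affine groups this was proved by Segal and Shalev
\cite{SS}, and Guralnick and Malle \cite{GM} obtained the optimal exponent
$1/3$. Garzoni, Guralnick and Liebeck then settled all the other types.

\begin{theorem}[\cite{GGL}]\label{t:GGL}
Every finite non-regular primitive group $G$ of degree $n$ has an element $g$
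with $1\le\fp(g)\le n^{1/3}$.
\end{theorem}

Their proof is a long analysis of the maximal subgroups of almost simple groups.
Here we replace it by a few uniform arguments, which give the following.

\begin{theorem}\label{t:main}
There is a finite set $\ca E$ of non-abelian simple groups such that the
conclusion of Theorem \ref{t:GGL} holds, except possibly when
$T^t\trianglelefteq G\le A\wr S_t$ in product action, where $t\ge1$ and $A$ is
an almost simple primitive group with socle $T\in\ca E$.
\end{theorem}

\emph{This falls short of Theorem \ref{t:GGL}.} Our estimates for almost simple
groups are asymptotic, and we do not make $\ca E$ explicit. They leave out the
sporadic groups, the alternating groups of small degree, and the groups of Lie
type whose rank and field are both small. For these one still needs \cite{GGL}.
No result of \cite{GGL} is used below.

The paper is arranged as follows. Section \ref{s:red} reduces the problem to
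simple groups, and settles the diagonal and twisted wreath types with no
exceptions. As in \cite{GGL}, the affine case is quoted from \cite{GM}. Section
\ref{s:alt} treats alternating groups, Section \ref{s:bdd} all groups of Lie
type of bounded rank, and Section \ref{s:cl} classical groups of large
dimension.

Two observations account for most of the saving. The first is that a simple
group $S$ is generated by an involution $x$ and one more element $y$. On a
permutation module or an adjoint module, $x$ fixes a subspace of about half the
dimension or more. Scott's inequality then forces $y$ or $xy$ to fix at most
about a quarter, and the gap between $1/4$ and $1/3$ absorbs the order of $S$.
This one argument handles twisted wreath products and the almost simple
subgroups of alternating, classical and exceptional groups. For class $\ca S$ in
large dimension it takes three lines, where \cite{GGL} uses invariable
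generation, Green correspondence and elements chosen family by family. Scott's
inequality is applied to the natural module in \cite{GM,GGL}. Applying it to the
adjoint module with an involution among the generators is a familiar device in
work on $(2,k)$-generation; see \cite{Scott,PTV}.

The second observation is Lemma \ref{l:weights}, a dimension count which treats
all maximal subgroups coming from semisimple algebraic subgroups without listing
them. It is similar in spirit to Seitz's bound on weight multiplicities (see
\cite[Lemma 15]{GLM}). We reach it through a theorem of Larsen and Pink
\cite{LP}, and we use invariant overgroups in the manner of \cite{LMS}.

The outline of the reduction, Lemmas \ref{l:count}, \ref{l:par} and
\ref{l:cent}, and the elements used for affine, product and diagonal subgroups
in Section \ref{s:alt} follow \cite{GGL}. We depend on the classification of
finite simple groups, but we use no computer calculations, Brauer characters or
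lists of almost simple maximal subgroups.

\section{Preliminaries}

We collect some facts on fixed points and on simple groups. Throughout, $c(g)$
is the number of cycles of a permutation $g$, fixed points included. For a group
of Lie type defined by a Steinberg endomorphism $F$, we write $p$ for the
characteristic, $r$ for the rank of the algebraic group, and $q$ for the
absolute value of the eigenvalues of $F$ on the characters of an $F$-stable
maximal torus. (So $q^2$ is the field size for Suzuki and Ree groups.)

\begin{lemma}\label{l:count}
Let $g\in Y\le X$ with $X$ finite. Then
\[
\fp(g,X/Y)=|C_X(g)|\,|g^X\cap Y|/|Y|\le|C_X(g)|.
\]
If all $X$-conjugates of $\gen g$ inside $Y$ are conjugate in $Y$, then
$\fp(g,X/Y)=|N_X(\gen g):N_Y(\gen g)|$.
\end{lemma}

\begin{proof}
The union of the fixed cosets is $\{x\in X:xgx^{-1}\in Y\}$. This set has size
$|C_X(g)|\,|g^X\cap Y|$, and under the extra hypothesis it equals
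$YN_X(\gen g)$.
\end{proof}

\begin{lemma}[Scott \cite{Scott}]\label{l:scott}
Let $X=\gen{x,y}$ act on a finite-dimensional vector space $W$, and put $z=xy$.
Then
\[
\dim C_W(y)+\dim C_W(z)\le\dim[W,x]+\dim C_W(X)+\dim W/[W,X].
\]
\end{lemma}

\begin{proof}
Let $X$ act on the left. The maps $x-1$ and $z-1$ agree on $C_W(y)$, so they
embed $C_W(y)/C_W(X)$ in $[W,x]\cap[W,z]$. Since $[W,x]+[W,z]=[W,X]$, this
intersection has dimension $\dim[W,x]+\dim W-\dim C_W(z)-\dim[W,X]$.
\end{proof}

By \cite{GK}, every non-identity element of a finite simple group belongs to a
generating pair. We apply this to involutions.

\begin{corollary}\label{c:quarter}
Let $S$ be a finite non-abelian simple group.
\begin{itemize}
\item[(i)] If $S$ is transitive on $m$ points, then $c(g)\le m/4+1$ for some
$g\in S$.
\item[(ii)] If $S\le\PGL(V)$ is absolutely irreducible and $d=\dim V$, then
$\dim C_{\End(V)}(g)\le d^2/4+1$ for some $g\in S$.
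\end{itemize}
\end{corollary}

\begin{proof}
Write $S=\gen{x,y}$ with $x$ an involution, and let $W$ be the permutation
module in (i) and $\End(V)$ in (ii). Then $W$ is self-dual and $\dim C_W(S)=1$.
Also $\dim[W,x]\le\frac12\dim W$. This is clear in (i). In (ii) a lift of $x$
has quadratic minimal polynomial, so its centralizer has dimension
$a^2+(d-a)^2\ge d^2/2$ for some $a$. By Lemma \ref{l:scott}, one of $y$ and $xy$
will do.
\end{proof}

\begin{lemma}\label{l:par}
Let $P$ be a parabolic subgroup of a simple group $T$ of Lie type, and let
$u\in P$ be regular unipotent. Then $\fp(u,T/P)=1$.
\end{lemma}

\begin{proof}
Any conjugate of $P$ containing $u$ contains the unique Borel subgroup in which
$u$ lies. Only one conjugate of $P$ contains a given Borel subgroup, and
$N_T(P)=P$.
\end{proof}

\begin{lemma}\label{l:cent}
Every finite non-abelian simple group $S$ has an element $g$ with
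$|C_S(g)|^3\le|S|$.
\end{lemma}

\begin{proof}
In $A_5$ take a $3$-cycle, and in $A_m$ with $m\ge6$ a cycle of odd length $m$
or $m-1$. In $\PSL_2(q)$ with $q\ge7$ take a generator of a split torus. In a
sporadic group or the Tits group take an element of largest prime order
\cite{Atlas}. In all these cases $C_S(g)=\gen g$ and $|g|^3\le|S|$. In the other
groups of Lie type take $g$ regular unipotent. Then $|C_S(g)|\le zq^r$, with
$z=1$ in type $A$, $z=2$ in types $B,C,D$, and $z=5$ otherwise \cite{LSbook}.
The order formulae give $z^3q^{3r}\le|S|$.
\end{proof}

\section{Reduction to simple groups}\label{s:red}

For a finite non-abelian simple group $T$, let $\ca A(T)$ be the set of
subgroups $M=H\cap T$, where $H$ is a point stabilizer in an almost simple
primitive group with socle $T$. Note that
\begin{equation}\label{e:max}
\text{every proper subgroup of $T$ normalized by $H$ lies in $M$.}
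\end{equation}
Indeed, if such a subgroup $Y$ were not in $H$, then $HY$ would be the whole
group and $Y$ would be normal in it.

Call $g\in M$ a \emph{witness} if $\fp(g,T/M)^3\le|T:M|$. By Lemma
\ref{l:count}, it is enough that $|C_T(g)|^3|M|\le|T|$. Sections
\ref{s:alt}--\ref{s:cl} prove the following.

\begin{theorem}\label{t:simple}
For all simple groups $T$ outside a finite set $\ca E$, every $M\in\ca A(T)$
contains a witness.
\end{theorem}

To deduce Theorem \ref{t:main} we need one lemma.

\begin{lemma}\label{l:cycles}
Let $S$ be a finite non-abelian simple group, and let $S^e$ act on a finite set
$\Delta$ with no orbit of length $1$. Then $c(g)\le|\Delta|/3$ for some
$g\in S^e$.
\end{lemma}

\begin{proof}
Write $S=\gen{x,y}$ with $x$ an involution, and put $z=xy$. If $S=A_8$, choose
$x$ to be a double transposition. If $S=\PSL_2(\ell)$ with $\ell=5$ or $7$,
choose $x$ and $y$ to be the images of
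$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, so that $y$ and $z$
have order $\ell$. Embed $S$ diagonally in $S^e$. We show that
\begin{equation}\label{e:cyc}
c(y)+c(z)\le2m/3,\qquad m=|\Delta|.
\end{equation}
We may assume that $S^e$ is transitive. The ratio $c(g)/m$ is the average, over
all points, of the reciprocal of the cycle length. It cannot decrease on passing
to a system of blocks, so we may assume that $S^e$ is primitive. Then it acts
through one factor, or diagonally through two.

Suppose it acts through one factor. As $x$ is an even permutation, it has at
most $2\lfloor m/4\rfloor$ transpositions. Lemma \ref{l:scott} gives
$c(y)+c(z)\le2\lfloor m/4\rfloor+2$, which implies \eqref{e:cyc} unless $m=5$ or
$8$. In those cases $S$ is $\PSL_2(5)$, $\PSL_2(7)$ or $A_8$, and our choices
give $c(y)+c(z)\le2$, $4$ and $4$ respectively.

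In the diagonal case $m=|S|$, and an element $1\ne g\in S$ fixes at most
$|C_S(g)|\le m/12$ points, because a non-trivial class of a non-abelian simple
group has at least $12$ elements. The orbit-counting lemma gives
$c(g)/m\le\frac1{12}+\frac{11}{12|g|}$. The triangle groups $(2,2,k)$, $(2,3,3)$
and $(2,3,4)$ are solvable, so $1/|y|+1/|z|\le8/15$. Hence
$c(y)+c(z)\le59m/90$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:simple}]
We use the O'Nan--Scott theorem in the form given in \cite{LPS}. By \cite{GM}, a
non-trivial irreducible group on a finite vector space $V$ has an element $g$
with $\dim C_V(g)\le\frac13\dim V$. This is the affine case. The almost simple
case is Theorem \ref{t:simple}.

If $G$ has simple diagonal type with socle $S^k$, then $n=|S|^{k-1}$ and
$(g,\dots,g)$ fixes $|C_S(g)|^{k-1}$ points, so Lemma \ref{l:cent} applies. If
$G\le A\wr S_t$ is in product action, with $A$ almost simple or of simple
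diagonal type, take the element $g\in\mathrm{Soc}(A)$ just found. Then
$(g,\dots,g)$ lies in $G$ and fixes $\fp(g)^t$ points.

Finally let $G$ have twisted wreath type, with regular socle $E=T^t$ and point
stabilizer $H$. By \cite[Theorem 4.7B]{DM}, $H$ permutes the $t$ factors
faithfully and transitively, and has no non-trivial solvable normal subgroup. So
a minimal normal subgroup of $H$ satisfies the hypothesis of Lemma
\ref{l:cycles}, and some $g\in H$ has at most $t/3$ cycles on the factors. Then
$\fp(g)=|C_E(g)|\le|T|^{t/3}=n^{1/3}$.
\end{proof}

\section{Alternating groups}\label{s:alt}

\begin{proposition}\label{p:alt}
If $m$ is large enough, every $M\in\ca A(A_m)$ contains a witness.
\end{proposition}

\begin{proof}
A permutation commuting with $g$ is determined by its effect on one point of
each cycle, so $|C_{S_m}(g)|\le m^{c(g)}$. We go through the six types of
maximal subgroup in the O'Nan--Scott theorem \cite[\S4.8]{DM}.

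The stabilizer of a subset has index at least $m$. It contains an element with
at most three cycles, and this fixes at most $8$ subsets.

The stabilizer of a partition into $t$ parts of size $k$ has index
$\prod_{j=2}^t\binom{jk-1}{k-1}\ge2^{(k-1)(t-1)}\ge2^{m/4}$. It contains the
square of an $m$-cycle, whose centralizer has order at most $m^2$.

In the four primitive types $|M|\le4^m$ by \cite{PS}. Since
$4^mm^{3m/4+3}<m!/2$ for large $m$, it is enough to find $g\in M$ with
$c(g)\le m/4+1$. In the almost simple type, apply Corollary \ref{c:quarter}(i)
to the socle. In the affine type, the square of a Singer cycle has at most three
cycles. In the diagonal type, take an element of order at least $5$ in one
factor of the socle; it is semiregular. In the product type $S_k\wr S_t$, take
$(x,\dots,x)$ with $x$ a cycle of odd length $k$ or $k-1$. This fixes at most
one point, and its other cycles have length at least $5$.
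\end{proof}

\section{Groups of Lie type of bounded rank}\label{s:bdd}

Fix an irreducible root system $\Phi$ of rank $r$. Let $\bG$ be the adjoint
group of type $\Phi$ over $\overline{\F}_p$, let $D=\dim\bG$, and let
$T=O^{p'}(\bG^F)$ for a Steinberg endomorphism $F$. Note that $3r<D$ unless
$\Phi=A_1$. In this section all implied constants, and the words ``bounded'' and
``large'', depend only on $\Phi$.

\begin{proposition}\label{p:bdd}
If $q$ is large, every $M\in\ca A(T)$ contains a witness.
\end{proposition}

Assume from now on that $q$ is large. We use standard facts from \cite{Carter}.
In particular $|X\cap T|\asymp q^{\dim X}$ for every closed connected $F$-stable
subgroup $X$, and $|C_T(g)|=O(q^{\dim C_{\bG}(g)})$ for $g\in T$. We also need
the following bound, valid in all characteristics (see \cite{Law}):
\begin{equation}\label{e:inv}
\dim x^{\bG}\le(D+r)/2\quad\text{for every involution }x\in\bG.
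\end{equation}

\subsection{Maximal subgroups}

Let $\Gamma$ be the group of abstract automorphisms of $\bG$ generated by the
inner and graph automorphisms, the standard Frobenius map $\phi$, and the
exceptional isogeny if $(\Phi,p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. There is
a homomorphism $\Gamma\to\frac12\mathbb Z$, the \emph{level}, which sends $\phi$
to $1$ and whose kernel consists of the algebraic automorphisms.

Every automorphism of $T$ is induced by an element of $C_\Gamma(F)$
\cite[\S2.5]{GLS}. Given $M=H\cap T$ in $\ca A(T)$, let $\tilde H$ be the
preimage of $H$ in $C_\Gamma(F)$. It contains $M$ and $F$. Call a subgroup of
$\bG$ \emph{invariant} if $\tilde H$ stabilizes it. By \eqref{e:max},
\begin{equation}\label{e:big}
q^{\dim X}=O(|M|)\quad\text{for every proper closed invariant subgroup }X.
\end{equation}
A subgroup has \emph{bounded degree} if it is the zero set in $\bG$ of
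polynomials of bounded degree in the matrix entries of the adjoint
representation. By B\'ezout's theorem, it then has boundedly many components.

\begin{lemma}\label{l:types}
One of the following holds.
\begin{itemize}
\item[(1)] $M$ is parabolic.
\item[(2)] $M=Y\cap T$ for a proper invariant subgroup $Y$ of bounded degree,
and $\bM=Y^\circ$ is either reductive of maximal rank, or semisimple with
finite centralizer.
\item[(3)] $O^{p'}(\bG^{F_0})\le M\le\bG^{F_0}$ for a Steinberg endomorphism
$F_0$.
\item[(4)] $|M|$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem 0.5]{LP}, a finite subgroup of $\bG$ either lies between
$(\bG^{F_0})'$ and $\bG^{F_0}$ for some $F_0$, or lies in a proper subgroup of
bounded degree. The first alternative for $M$ gives (3) or (4), since
$(\bG^{F_0})'=O^{p'}(\bG^{F_0})$ with finitely many exceptions.

So let $M\le Y_0<\bG$ with $Y_0$ of bounded degree, and let $Y$ be the
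intersection of the images of $Y_0$ under $\tilde H$. Inner and graph
automorphisms act linearly on the matrix entries, and powers of $\phi$ change
only the coefficients of the equations. Each image of $Y_0$ is obtained by these
operations and at most one pullback along the exceptional isogeny. Hence $Y$ has
bounded degree. Thus $|Y\cap T|=O(q^{\dim Y})$, and $M=Y\cap T$ by
\eqref{e:max}.

Put $\bM=Y^\circ$. If $\bM=1$ we have (4). If $\bM$ is not reductive, then
$O_p(M)\ne1$. The Borel--Tits theorem \cite[\S3.1]{GLS} then places $M$ in a
proper parabolic subgroup normalized by $H$, and we have (1).

Suppose that $\bM\ne1$ is reductive. By \eqref{e:big}, it is maximal among the
proper closed connected invariant subgroups. If $Z=Z(\bM)^\circ$ is non-trivial,
then $\bM=C_{\bG}(Z)$ has maximal rank. Otherwise $\bM$ is semisimple and equals
$\bM C_{\bG}(\bM)^\circ$, so its centralizer is finite.
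\end{proof}

Lemma \ref{l:par} deals with case (1). We take the other cases in turn.

\subsection{Reductive subgroups}

\begin{lemma}\label{l:weights}
Let $\bM<\bG$ be a proper connected semisimple subgroup with finite centralizer.
Let $Q$ be a maximal torus of $\bM$, and put $L=C_{\bG}(Q)$ and
$\delta=\dim L-\dim Q$. Then $3\delta<D-\dim\bM$.
\end{lemma}

\begin{proof}
Take the roots of $\bG$ relative to a maximal torus containing $Q$. For a root
$\alpha$ of $\bM$, let $U_\alpha$ be generated by the root subgroups of $\bG$
whose roots restrict on $Q$ to positive rational multiples of $\alpha$.
Equivalently, $U_\alpha$ consists of the elements of
$C_{\bG}((\ker\alpha)^\circ)$ that the coroot $\alpha^\vee$ contracts to $1$. It
is normalized by $L$ and contains the root subgroup $X_\alpha$ of $\bM$. The
numbers $a_\alpha=\dim U_\alpha-1\ge0$ are constant on orbits of the Weyl group
of $\bM$.

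Let $\Pi$ be a set of simple roots of $\bM$, and choose
$1\ne u_\alpha\in X_\alpha$ for $\alpha\in\Pi$. An element of $L$ centralizing
$u_\alpha$ centralizes the Borel subgroup $QX_\alpha$ of
$\gen{Q,X_{\pm\alpha}}$, and hence the whole of that group. So the point
$(u_\alpha)$ of $\prod_{\alpha\in\Pi}U_\alpha$ has finite stabilizer in $L$.
This gives $\delta\le\sum_{\alpha\in\Pi}a_\alpha$. Counting roots, we obtain
\[
D-\dim\bM\ \ge\ \delta+2\sum_{\alpha>0}a_\alpha\ \ge\
\delta+2\sum_{\alpha\in\Pi}a_\alpha\ \ge\ 3\delta.
\]
Suppose that all three inequalities are equalities.

By the first equality, every root of $\bG$ restricts to a multiple of a root of
$\bM$. Assume that $\bM$ is not simple, and take coroots $\mu_1,\mu_2$ from
different factors. The sets
$\Phi_i=\{\beta\in\Phi:\gen{\beta,\mu_i}\ne0\}$ are then non-empty and disjoint.
If $\beta_i\in\Phi_i$, then $\beta_1\pm\beta_2$ pairs non-trivially with both
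coroots and so is not a root. Thus $\Phi_1\perp\Phi_2$. But every root
reflection preserves the span of $\Phi_1$, which contradicts the irreducibility
of $\Phi$. So $\bM$ is simple.

If $\bM$ has rank at least $2$, each of its roots is conjugate to a positive
root outside $\Pi$. The second equality then makes every $a_\alpha$ zero. Hence
$\delta=0$ and $\dim\bM=D$, which is false.

Therefore $\Pi=\{\alpha\}$, and $U=U_\alpha$ is the unipotent radical of a
parabolic subgroup with Levi factor $L$. By the third equality,
$\dim L=\dim U=D/3$ and the $L$-orbit of $u_\alpha$ is dense in $U$. We claim
that $\bG$ has a class of involutions of dimension $2\dim U$. If $p=2$, density
shows that $U$ has exponent $2$, and we take its Richardson class. If $p$ is
odd, choose $s\in Q$ with $\alpha(s)=-1$. It inverts $u_\alpha$ and commutes
with $L$, so it inverts every element of $U$. Hence $s$ is an involution with
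$C_{\bG}(s)^\circ=L$, and the claim follows.

Now \eqref{e:inv} gives $2D/3\le(D+r)/2$, that is, $D\le3r$. So $\Phi=A_1$ and
$\bM=\bG$, a contradiction.
\end{proof}

\begin{lemma}
In case {\rm(2)} of Lemma \ref{l:types}, $M$ contains a witness.
\end{lemma}

\begin{proof}
Let $Q\le R$ be $F$-stable maximal tori of $\bM$ and $\bG$, and define $L$ and
$\delta$ as above. Then $3\delta<D-\dim\bM$, either by Lemma \ref{l:weights} or
because $\delta=0$ in the case of maximal rank. As
$|T:M|\asymp q^{D-\dim\bM}$, it suffices to find $g\in M$ with $O(q^\delta)$
fixed points.

We first choose a generic element of $Q$. The group $Y\cap R$ is the zero set of
some linear combinations of characters of bounded length. By linear independence
of characters, it is an intersection of kernels of differences of these. Since
$Q=(Y\cap R)^\circ$, the character lattice $X(Q)$ is one of boundedly many
quotients of the root lattice. So its non-zero vectors have length bounded away
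from $0$ in the quotient metric.

The characters of $Q$ that are trivial on $Q^F$ form the lattice $(F-1)X(Q)$,
and $F$ acts as $q$ times an isometry. Hence each root $\beta$ of $\bG$ that is
non-trivial on $Q$ has order at least a constant multiple of $q$ on $Q^F$. Put
$k=|Y:\bM|$, which is bounded. Then $\beta(g^k)=1$ for a proportion $O(1/q)$ of
the elements $g\in Q^F$. As $Q\cap T$ has bounded index in $Q^F$, we can choose
$g\in Q\cap T$ so that $h=g^k$ satisfies $C_{\bG}(h)^\circ=L$.

If $xgx^{-1}\in M$ then $xhx^{-1}\in\bM$. Therefore
\[
\fp(g,T/M)\le|C_T(h)|\,|h^T\cap\bM|/|M|.
\]
Each element of $h^T\cap\bM$ is conjugate in $\bM$ to an element of
$h^{\bG}\cap Q$, and this set is no larger than the Weyl group of $\bG$. By the
Lang--Steinberg theorem, each of the resulting classes of $\bM$ has
$O(q^{\dim\bM-\dim Q})$ points fixed by $F$. Since $|C_T(h)|=O(q^{\dim L})$ and
$|M|\asymp q^{\dim\bM}$, the right-hand side is $O(q^\delta)$.
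\end{proof}

\subsection{Subfield and twisted subgroups}

\begin{lemma}
In case {\rm(3)} of Lemma \ref{l:types}, $M$ contains a witness.
\end{lemma}

\begin{proof}
Let $q_0$ be the parameter of $F_0$. Then $n=|T:M|\asymp(q/q_0)^D$, and $n$ is
large because $|T|\le n!$. By a theorem of Steinberg, $M$ has $q_0^{D-r}$
unipotent elements. By Lemma \ref{l:count}, a regular unipotent element of $M$
therefore fixes $O(q^rq_0^{-r})=O(n^{r/D})$ points. This suffices unless
$\Phi=A_1$.

If $\Phi=A_1$, write $|T|=(q^3-q)/e$ and $|M|=(q_0^3-q_0)/e_0$, where
$e_0\le e\le2$. The cyclic subgroups of $M$ of order $(q_0+1)/e_0$ are all
conjugate. Their normalizers have order $2(q_0+1)/e_0$ in $M$ and at most
$2(q+1)/e$ in $T$. For a generator $g$, Lemma \ref{l:count} gives
\[
\fp(g,T/M)^3\le\frac{e_0^3(q+1)^3}{e^3(q_0+1)^3}
\le\frac{e_0(q^3-q)}{e(q_0^3-q_0)}=n,
\]
because $(t+1)^3/(t^3-t)$ is decreasing for $t>1$.
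\end{proof}

\subsection{Subgroups of bounded order}

Assume now that case (4) holds and case (3) does not. By \eqref{e:big},
\begin{equation}\label{e:fin}
\text{every proper closed invariant subgroup of $\bG$ is finite.}
\end{equation}
We use the reduction theorems for maximal subgroups: see \cite{Asch,KL} for
classical groups, \cite[Theorem 8]{LSsurvey} and \cite{CLSS} for exceptional
groups, and \cite{BHR,Kl} for $\PSL_2$, $\Sp_4$, $\mathrm P\Omega_8^+$,
${}^2B_2$ and ${}^3D_4$. After discarding the subfield and twisted subgroups and
those whose order grows with $q$, they leave the following. If $\Phi=A_1$, then
$p>5$ and $M$ is $A_4$, $S_4$ or $A_5$. If $\Phi\ne A_1$, there are four
possibilities.
\begin{itemize}
\item[(a)] $H$ normalizes an elementary abelian $\ell$-subgroup $N\ne1$ of $M$,
where $\ell\ne2,p$.
\item[(b)] $p$ is odd, and $M$ is a $\ca C_6$-subgroup in dimension $2^k$, or
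$2^3.\SL_3(2)<G_2(p)$, or $2^{3+6}.\SL_3(2)<\mathrm P\Omega_8^+(p)$, or
$2^{5+10}.\SL_5(2)<E_8(p)$. Here $H$ normalizes an elementary abelian subgroup
$N$ of order $2^{2k}$, $2^3$, $2^3$ or $2^5$ respectively.
\item[(c)] $p$ is odd, $T$ is orthogonal of dimension $d\ge7$, and $M$ has type
$\Or_1(q)\wr S_d$.
\item[(d)] $M$ is almost simple or has socle $A_5\times A_6$. Here $H$
normalizes a non-abelian simple subgroup $N$ of $M$.
\end{itemize}
Whenever $N$ is defined, $C_{\bG}(N)$ is finite by \eqref{e:fin}.

\begin{lemma}\label{l:coprime}
In case {\rm(d)}, $p$ does not divide $|N|$.
\end{lemma}

\begin{proof}
Suppose that it does, so that $p$ is bounded. By \cite[Proposition 2.2]{LMS},
either $N$ is strongly reductive in $\bG$, or it lies in a proper parabolic
subgroup $P$ stable under all elements of $\tilde H$ of integral level. In the
second case $P$ has at most two images under $\tilde H$. Their intersection is
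invariant and contains a maximal torus, contrary to \eqref{e:fin}. So $N$ is
strongly reductive. For each $p$, there are only finitely many classes of
strongly reductive subgroups of a given order \cite{Martin}. Thus there are
boundedly many possibilities for $N$ up to conjugacy.

It follows that $C=C_\Gamma(N)$ contains a conjugate $F_1$ of a bounded positive
power of $\phi$, and that the subgroup $C_0$ of elements of $C$ of level $0$ has
bounded order. Put $j=|\mathrm{Aut}(C_0)|\,|C_0|$. All elements of the coset
$C_0F_1$ have the same $j$th power $F_2$. Conjugation by $\tilde H$ preserves
this coset, so $\tilde H$ centralizes $F_2$. Hence $B=\gen{F,F_2}$ is abelian
and is centralized by $\tilde H$.

An algebraic automorphism of $\bG$ has infinitely many fixed points
\cite[10.12]{St}. So by \eqref{e:fin}, $B$ has no non-trivial element of level
$0$. Therefore $B=\gen{F_0}$ for a Steinberg endomorphism $F_0$. As
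$M\le\tilde H$ commutes with $F_0$, we have $M\le\bG^{F_0}$. On the other hand,
$O^{p'}(\bG^{F_0})$ is an invariant subgroup of $T$. It lies in $\bG^{F_2}$, so
it has bounded order, and by \eqref{e:max} it lies in $M$. This is case (3),
which we excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bdd}]
Only the subgroups just listed remain. If $\Phi=A_1$, take $g$ of order $3$. For
$M=A_4$, $S_4$, $A_5$, Lemma \ref{l:count} bounds $\fp(g,T/M)$ by $(q+1)/3$,
$(q+1)/6$, $(q+1)/6$. The indices are $(q^3-q)/24$, $(q^3-q)/48$,
$(q^3-q)/120$, so $g$ is a witness.

Let $\Phi\ne A_1$, and let $W$ be the Lie algebra of $\bG$. Since
$|T:M|\asymp q^D$ and $\dim C_{\bG}(g)\le\dim C_W(g)$, it is enough to find
$g\in M$ with $\dim C_W(g)<D/3$. In cases (a), (b) and (d), $|N|$ is prime to
$p$. So $W$ is a semisimple $N$-module and
$C_W(N)=\mathrm{Lie}\,C_{\bG}(N)=0$.

In case (a), $W$ is a sum of $D$ non-trivial linear characters of $N$, so the
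mean of $\dim C_W(g)$ over $N$ is $D/\ell\le D/3$. The identity is above the
mean, so some element is below it.

In case (b), some $g\in M$ induces on $N$ an automorphism of order at least $5$
that is semiregular on $N\smallsetminus\{1\}$. For a $\ca C_6$-subgroup, use an
element of order $2^k+1$ in $\Omega^-_{2k}(2)\le\Sp_{2k}(2)'$ (here $k\ge2$), or
a Singer cycle of $\SL_k(2)\le\Omega^+_{2k}(2)$ (here $k\ge3$). In the other
three groups use an element of order $7$, $7$ or $31$. Then $g$ permutes the
weight spaces of $N$ on $W$ in cycles of length at least $5$, so
$\dim C_W(g)\le D/5$.

In case (c), $W$ is the exterior square of the natural module. Let $g$ permute
the basis vectors $e_i$ as a cycle of odd length $d$ or $d-1$. It is semiregular
on the lines $\gen{e_i\wedge e_j}$, so $\dim C_W(g)\le D/7$.

In case (d), write $N=\gen{x,y}$ with $x$ an involution. As $p$ is odd,
$\dim[W,x]=\dim x^{\bG}$. By \eqref{e:inv} and Lemma \ref{l:scott}, one of $y$
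and $xy$ has fixed space of dimension at most $(D+r)/4<D/3$.
\end{proof}

\section{Classical groups of large dimension}\label{s:cl}

\begin{proposition}\label{p:cl}
There is an absolute constant $d_0$ such that, for every simple classical group
$T$ of dimension $d\ge d_0$, every $M\in\ca A(T)$ contains a witness.
\end{proposition}

In this section the implied constants are absolute, $d$ is large, and $q$ is
arbitrary. We replace $T$ by $G=\SL_d(q)$, $\SU_d(q)$, $\Sp_d(q)$ or
$\Omega^\varepsilon_d(q)$, and $M$ by its preimage. Let $V=\F^d$ be the natural
module, so $|\F|\le q^2$. By Aschbacher's theorem \cite{Asch}, $M$ belongs to
one of the classes $\ca C_1,\dots,\ca C_8,\ca S$. We take their descriptions
from \cite[Chapter 4]{KL}.

Put $b=1$ for linear and unitary groups, and $b=1/2$ otherwise. For $g\in G$ put
$\kappa(g)=\dim C_{\End(V)}(g)$. Then
\begin{equation}\label{e:kappa}
\log_q|G|=bd^2+O(d),\qquad\log_q|C_G(g)|\le b\kappa(g)+O(d).
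\end{equation}
Indeed, the primary decomposition reduces the second estimate to unipotent
elements of classical groups over extension fields. For these it follows from
the centralizer formulae in \cite[Chapters 3, 4 and 7]{LSbook}: in a symplectic
or orthogonal group of dimension $m$, the centralizer has dimension
$\kappa/2+O(m)$ and has $2^{O(m)}$ components.

If every eigenspace of $g$ on $V\otimes\overline\F$ has dimension at most $e$,
then $e$ vectors generate $V$ as an $\F[g]$-module, and so $\kappa(g)\le ed$.
Recall also that a regular unipotent element of $\SL$, $\SU$, $\Sp$ or $\Omega$
has at most two Jordan blocks.

\subsection{Subspace actions}

\begin{lemma}\label{l:sub}
There is a witness in $M$ if $M\in\ca C_1$, or if $q$ is even and
$M=\Or^\pm_d(q)<\Sp_d(q)$.
\end{lemma}

\begin{proof}
Let $M\in\ca C_1$. By Lemma \ref{l:par}, we may assume that $M$ stabilizes a
decomposition $V=U\oplus U'$ with $k=\dim U\le d/2$, or a non-singular $1$-space
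in characteristic $2$ (and then we put $k=1$). In either case
$|G:M|\ge q^{k(d-k)-O(1)}$.

There is a unipotent $g\in M$ with at most four Jordan blocks. In the first case
take $g$ regular on $U$ and on $U'$. In the second take $g$ trivial on a
non-degenerate $2$-space containing the $1$-space, and regular on its orthogonal
complement. A $g$-invariant $k$-space is generated by four vectors of
$\ker(g-1)^k$, which has dimension at most $4k$. So there are at most $q^{32k}$
such spaces, and by duality the same bound holds in codimension $k$. Thus
$\fp(g,G/M)\le q^{64k}$, and $g$ is a witness.

For $M=\Or^\pm_d(q)$, the action is on at least $q^d/4$ quadratic forms with the
same polarization. Let $g$ be regular unipotent in $\Omega^\pm_d(q)$. Two forms
fixed by $g$ differ by the square of a $g$-invariant linear form, so
$\fp(g,G/M)\le q^2$.
\end{proof}

\subsection{The other subgroups in classes $\ca C_2,\dots,\ca C_8$}

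These all satisfy $\log_q|M|\le bd^2/2+O(d\log d)$. So by \eqref{e:kappa}, an
element $g$ of such a subgroup is a witness if
\begin{equation}\label{e:A}
\kappa(g)\le d^2/7.
\end{equation}
Likewise, an element $g$ of any subgroup $M$ is a witness if
\begin{equation}\label{e:B}
\kappa(g)\le d^2/4+1\quad\text{and}\quad\log_q|M|=O(d\log d).
\end{equation}

\begin{lemma}\label{l:geom}
If $M\in\ca C_i$ with $2\le i\le8$, then $M$ contains a witness.
\end{lemma}

\begin{proof}
We may assume that Lemma \ref{l:sub} does not apply. Suppose first that
$i\ne6$. Then $M$ is built from classical groups of some dimension $m$. This is
the dimension of a summand for $\ca C_2$, of $V$ over the larger field for
$\ca C_3$, of a largest tensor factor for $\ca C_4$ and $\ca C_7$, and of $V$
for $\ca C_5$ and $\ca C_8$.

If $m\ge14$, take a regular unipotent element of such a group (one on each
summand, for $\ca C_2$). It has at most $2d/m\le d/7$ Jordan blocks on $V$, so
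\eqref{e:A} holds.

If $m\le13$, then $i$ is $2$, $3$ or $7$. For $i=2,3$, the group $M$ permutes
the $d/m$ summands, each of dimension $m$, in a decomposition of
$V\otimes\overline\F$. It induces at least the alternating group for $i=2$, and
a transitive cyclic group for $i=3$. So some $g\in M$ has at most two cycles on
the summands. An eigenvector of $g$ is determined by its component in one
summand from each cycle. Hence $\kappa(g)\le26d$, and \eqref{e:A} holds.

In the remaining cases $i=6$ or $7$, and $\log_q|M|=O(d\log d)$. Suppose that
$g$ induces a permutation of order $5$ on the lines spanned by a basis of
$\End(V)$, and fixes at most $d^2/16$ of them. Then $\kappa(g)$ is at most the
number of cycles, so
$\kappa(g)\le(\frac1{16}+\frac15\cdot\frac{15}{16})d^2=d^2/4$ and \eqref{e:B}
holds.

For $i=7$ and $m\le13$, let $g$ be a $5$-cycle on the tensor factors. It
permutes a basis of pure tensors in $\End(V)$ and fixes $d^2/m^8$ of them.

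For $i=6$, we have $d=\ell^k$ with $\ell$ prime, and $M$ normalizes an
$\ell$-group $E$ of symplectic type. Coset representatives for
$E/Z(E)\cong\F_\ell^{2k}$ form a basis of $\End(V)$. If $\ell\le3$, then $M$
induces at least $\Sp_{2k}(\ell)$ or $\Omega^\pm_{2k}(2)$ on $E/Z(E)$. Take $g$
inducing an element of order $5$. Its fixed space on $E/Z(E)$ has codimension at
least $4$, as required. If $\ell\ge5$, a non-central element $g$ of $E\le M$ has
$\kappa(g)=d^2/\ell$, and \eqref{e:B} holds again.
\end{proof}

\subsection{Class $\ca S$}

\begin{lemma}\label{l:S}
If $M\in\ca S$, then $M$ contains a witness.
\end{lemma}

\begin{proof}
The socle $S$ of $M/Z(G)$ is simple and absolutely irreducible. By
\cite[Theorem 4.1]{Lie}, either $|M/Z(G)|<|\F|^{3d}$, or $S$ is $A_{d+1}$ or
$A_{d+2}$. So $\log_q|M|=O(d\log d)$, and Corollary \ref{c:quarter}(ii) gives
\eqref{e:B}.
\end{proof}

Lemmas \ref{l:sub}--\ref{l:S} prove Proposition \ref{p:cl}. The groups of Lie
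type that it does not cover belong to finitely many root systems, so Proposition
\ref{p:bdd} covers all but finitely many of them. With Proposition \ref{p:alt}
and the classification of finite simple groups, this proves Theorem
\ref{t:simple}, and hence Theorem \ref{t:main}.

\end{document}
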